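\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\G}{\Gamma}
\newcommand{\So}{\mathscr S}
\newcommand{\sA}{\mathscr A}
\newcommand{\As}{(-\mathscr A)^s}
\newcommand{\Ps}{\mathfrak P_s}
\newcommand{\one}{\mathbf 1}
\newcommand{\In}{\mathbf 1_E}
\newcommand{\EE}{\mathbb E}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sd}{\mathbin{\triangle}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The nonlocal isoperimetric profile, etc.]{The nonlocal isoperimetric profile of Kolmogorov-Fokker-Planck operators}
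\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to explicit constants, the isoperimetric profile of the nonlocal perimeter of Garofalo and Tralli for every hypoelliptic Kolmogorov-Fokker-Planck operator. No volume growth is assumed, and the estimate is uniform in the operator, the volume and the order $s\in(0,1/2)$. We show that isoperimetric sets exist for all volumes. We compute the sharp constant for large volumes when the drift matrix is diagonalisable or has an eigenvalue off the imaginary axis. For Kolmogorov's operator in the plane we find the exact asymptotics of the best constant as $s\nearrow 1/2$: rectangles are asymptotically optimal, and ellipses are not.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S:intro}

The strongest isoperimetric inequality that a geometry supports is given by its isoperimetric profile, the least perimeter needed to enclose a prescribed volume. In $\RN$ the profile is a power and it is attained by balls. This is so for the classical perimeter, and also for the fractional one of Caffarelli, Roquejoffre and Savin \cite{CRS}, see \cite{AL}, \cite{FS}. In the absence of dilations other functions appear. Coulhon and Saloff-Coste \cite{CS} bounded the profile of a group from below in terms of the inverse of its volume growth, and Pittet \cite{Pi} showed that on connected unimodular amenable Lie groups of exponential growth it behaves like $m/\log m$ for large volumes $m$.

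This paper concerns the profile associated with the operators in $\RN$, $N\ge2$,
\begin{equation}\label{A0}
\sA u=\tr(Q\nabla^2u)+\langle BX,\nabla u\rangle,
\end{equation}
where $Q=Q^\star\ge0$ and $B$ are constant real matrices. We always assume H\"ormander's hypoellipticity condition \cite{Ho}
\[
K(t)=\frac1t\int_0^te^{\tau B}Qe^{\tau B^\star}d\tau>0,\qquad t>0.
\]
We let $P_t$ be the semigroup generated by $\sA$, and $\omega_N$ the measure of the unit ball, and we put
\[
V(t)=\omega_N(\det(tK(t)))^{1/2},\qquad b=\tr B,\qquad c_s=\frac{s}{\G(1-s)}.
\]
For $0<s<1$ and $f$ in the Schwartz class $\So$, let $\As f=c_s\int_0^\infty t^{-1-s}(f-P_tf)\,dt$. Garofalo and Tralli \cite{GT} defined the $s$-perimeter of a set of finite measure as
\begin{equation}\label{per}
\Ps(E)=\inf\Big\{\liminf_{k\to\infty}\|\As f_k\|_1\ \Big|\ f_k\in\So,\ f_k\to\In\text{ in }L^1\Big\}.
\end{equation}
The corresponding \emph{isoperimetric profile} is
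\[
I_s(m)=\inf\{\Ps(E)\mid |E|=m\},\qquad m>0.
\]

Let us recall what is known. As a consequence of \cite{LP}, one has $V(t)\cong t^{D_0/2}$ as $t\to0^+$ for some $D_0\ge N$. The dimension at infinity $D_\infty$ of \cite{GThls} is the supremum of the $\alpha$ for which $\int_1^\infty t^{\alpha/2-1}V(t)^{-1}dt<\infty$. For $b\ge0$ and $0<s<1/2$, the main result of \cite{GT}, Theorem 1.1 there, states that
\begin{equation}\label{GT1}
V(t)\ge\gamma t^{D/2}\ \text{ for all }t>0\quad\Longrightarrow\quad I_s(m)\ge c(N,D,s,\gamma)\,m^{1-2s/D}.
\end{equation}
When $D_0>D_\infty$ and $V(t)\ge\gamma\min\{t^{D_0/2},t^{D_\infty/2}\}$, \cite[Theorem 1.2]{GT} gives the analogous bound with the smaller of the two powers. Both proofs follow Ledoux's semigroup method \cite{Led}. A second proof was given in \cite{GTnew}, and the limit $s\to0^+$ for a fixed set was studied in \cite{BGT}. As far as we know, these are the best available results. They give no upper bound, so that their optimality was known only in the presence of dilations, and they leave open the true dependence on $s$ and the existence of optimal sets.

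Our main result needs no growth hypothesis and is two-sided. When $b\ge0$ the function $V$ is an increasing bijection of $(0,\infty)$, see Lemma \ref{L:V}. For $0<s<1/2$ we can thus define $T_s(m)$ and $\Phi_s(m)$ by
\begin{equation}\label{Phi}
V(T_s(m))=\Big(\frac{1-2s}{N}\Big)^Nm,\qquad \Phi_s(m)=m\Big(\tr B+\frac1{T_s(m)}\Big)^s.
\end{equation}

\begin{theorem}[Optimal nonlocal isoperimetric inequality]\label{T:main}
If $\tr B\ge0$ and $0<s<1/2$, then for every $m>0$
\begin{equation}\label{main}
\frac1{120}\max\Big\{1-2s,\frac1N\Big\}\,\Phi_s(m)\ \le\ I_s(m)\ \le\ 15\,\Phi_s(m).
\end{equation}
If $\tr B<0$, or if $1/2\le s<1$, then $I_s(m)=\infty$ for every $m>0$.
\end{theorem}

The constants do not depend on $Q$ and $B$. The one on the left can be taken independent of $N$, or independent of $s$, and Proposition \ref{P:dim} shows that it cannot be independent of both.

To read \eqref{main} in terms of the drift, let $L$ be the sum of the positive real parts of the eigenvalues of $B$, counted with multiplicity. For fixed $\sA$ and $s$, Theorem \ref{T:main} and Lemma \ref{L:V} give $I_s(m)\cong m^{1-2s/D_0}$ for $m\le2$, while for $m\ge2$
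\[
I_s(m)\cong\begin{cases}
m,& b>0,\\
m(\log m)^{-s},& b=0,\ L>0,\\
m^{1-2s/D_\infty},& b=0,\ L=0.
\end{cases}
\]
Thus the exponents in \cite{GT} are optimal when $V$ has polynomial growth. When $V$ grows exponentially, none of the powers in \eqref{GT1} has the right order for large $m$.

Theorem \ref{T:main} improves \eqref{GT1} in the homogeneous case too. If $V(t)=\gamma t^{D/2}$, it shows that the best constant $i(s)$ in \eqref{GT1} satisfies
\begin{equation}\label{rate}
i(s)\cong(1-2s)^{-N/D},\qquad 0<s<1/2.
\end{equation}
For $\sA=\Delta$ this is the rate $(1-2s)^{-1}$ of Bourgain, Brezis and Mironescu \cite{BBM2}, see also \cite{MS}. For Kolmogorov's operator $\Delta_v+\langle v,\nabla_x\rangle$ in $\R^{2n}$ one has $D=4n$, and the rate is $(1-2s)^{-1/2}$ instead.

Our second result gives exact constants for large volumes. We write $I_s^\Delta(m)$ for the $s$-perimeter, relative to $\Delta$, of a ball of measure $m$.

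\begin{theorem}[Sharp constants for large volumes]\label{T:sharp}
Let $0<s<1/2$. The following hold as $m\to\infty$.
\begin{itemize}
\item[(i)] If $\tr B>0$, then $I_s(m)\sim(\tr B)^sm$. Moreover $I_s(m)\ge(\tr B)^sm$ for all $m$.
\item[(ii)] If $\tr B=0$ and $L>0$, then
\[
I_s(m)\sim\frac{2L^s}{\G(2-s)}\,\frac{m}{(\log m)^s}.
\]
\item[(iii)] If $\tr B=L=0$ and $B$ is diagonalisable over $\mathbb C$, then $K_\infty=\lim_{t\to\infty}K(t)$ exists, it is positive definite, and $I_s(m)\sim(\det K_\infty)^{s/N}I_s^\Delta(m)$.
\end{itemize}
\end{theorem}

For instance, for Kramers' operator $\partial_{vv}-x\partial_v+v\partial_x$ we obtain $I_s(m)\sim2^{-s}I_s^\Delta(m)$. Reversing the sign of the force produces $\partial_{vv}+x\partial_v+v\partial_x$, to which (ii) applies with $L=1$.

We next turn to the optimal sets.

\begin{theorem}[Existence of isoperimetric sets]\label{T:exist}
If $\tr B\ge0$ and $0<s<1/2$, then for every $m>0$ there is a set $E$ with $|E|=m$ and $\Ps(E)=I_s(m)$.
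\end{theorem}

Since the level sets of the heat kernel are ellipsoids, it is natural to guess that the optimal sets are ellipsoids as well. This fails already for the prototype of the class, for which we can also make \eqref{rate} exact.

\begin{theorem}[Kolmogorov's operator in the plane]\label{T:kolmo}
Let $\sA=\partial_{vv}+v\partial_x$ in $\R^2$, so that $I_s(m)=i(s)m^{1-s/2}$ by scaling. Then
\begin{equation}\label{kolmo}
\lim_{s\nearrow1/2}\sqrt{1-2s}\ i(s)=8\Big(\frac{2}{9\pi^3}\Big)^{1/4}.
\end{equation}
The limit is achieved along a family of rectangles. For $s$ close enough to $1/2$, no ellipse is an isoperimetric set.
\end{theorem}

The paper is organised as follows. Section \ref{S:prelim} contains background material, and Section \ref{S:ind} two elementary lemmas on indicator functions. In Section \ref{S:per} we compute the relaxation \eqref{per}; this also answers a question in \cite[Remark 4.6]{GT}. The two halves of \eqref{main} rest on Sections \ref{S:key} and \ref{S:tube}. In the first we show that a set of small perimeter is almost invariant under a noise amplified by the factor $(1-2s)^{-1}$. In the second we build competitors by averaging an ellipsoid along the drift, in the manner of F\o lner sets. The four theorems are proved in Sections \ref{S:main} and \ref{S:sets}. In Section \ref{S:app} we deduce an optimal Besov embedding.

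We close with some related work and with what remains open. Existence for nonlocal perimeters with translation invariant kernels was studied by Cesaroni and Novaga \cite{CN}. Our proof of Theorem \ref{T:exist} follows the concentration-compactness scheme of Lions \cite{Li}; the new point is that $\Ps$ is only known to be invariant under translations in $\ker B$. We do not identify the optimal sets, nor the exact value of $I_s(m)$ for fixed $s$ and $m$, even for Kolmogorov's operator. When $L=0$ and $B$ is not diagonalisable we obtain the order of $I_s(m)$ at infinity, but not the constant. We do not claim that the factor $1/N$ in \eqref{main} has the optimal order.

\section{Preliminaries}\label{S:prelim}

\subsection{Notation}
All sets are measurable, $\|\cdot\|_p$ is the norm of $L^p(\RN)$, and $\mathbb B(Y,R)$ is a closed Euclidean ball. We write $f\cong g$ if $f/g$ lies between two positive constants, and $f\sim g$ if $f/g\to1$. Gaussian vectors are centred, and $\EE$ denotes expectation. We will use the identity
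\begin{equation}\label{bs}
c_s\int_0^\infty t^{-1-s}(1-e^{-bt})\,dt=b^s,\qquad b\ge0.
\end{equation}
We also need Riesz' rearrangement inequality \cite[Theorem 3.7]{LL} in the following form. If $g\ge0$ is integrable, radial and non-increasing on $\R^n$, and $F,F'$ have finite measure, then $\int g(z)|F\sd(F'+z)|\,dz$ does not increase when $F$ and $F'$ are replaced by centred balls with the same measures.

\subsection{The semigroup}
Let
\[
C(t)=\int_0^te^{-\tau B}Qe^{-\tau B^\star}d\tau=e^{-tB}\,tK(t)\,e^{-tB^\star},
\]
so that $V(t)=\omega_Ne^{bt}(\det C(t))^{1/2}$. Let $W_t$ and $U_t$ be Gaussian vectors with covariance $2C(t)$ and $4C(t)$ respectively. H\"ormander's formula for the semigroup can be written
\[
P_tf(X)=\int_{\RN}p(X,Y,t)f(Y)\,dY=\EE f\big(e^{tB}(X-W_t)\big).
\]
In particular $0<p\le1/V(t)$, $\int p\,dY=1$ and $\int p\,dX=e^{-bt}$. The semigroup is strongly continuous on $L^1$, and $\So$ is a core for its generator, see \cite[Section 2.2]{GT}. If $b\ge0$ it is contractive, and on the domain of the generator
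\begin{equation}\label{gen}
\|P_tf-f\|_1\le\min\{2\|f\|_1,\ t\|\sA f\|_1\}.
\end{equation}

\subsection{The volume function}
The definition of $C(t)$ gives
\begin{gather}
C(\tau+t)-C(\tau)=e^{-\tau B}C(t)e^{-\tau B^\star},\label{cocycle}\\
BC(t)+C(t)B^\star=Q-C'(t)\le Q.\label{lyap}
\end{gather}
The next lemma is essentially known. For results related to (c) see \cite[Section 3]{GThls}, \cite{KLT} and, in control theory, \cite{BC}, \cite{US}.

\begin{lemma}\label{L:V}
\begin{itemize}
\item[(a)] $V'(t)/V(t)=\frac12\tr(C(t)^{-1}Q)$, and this function is positive and non-increasing.
\item[(b)] If $b\ge0$, then $V(kt)\ge k^{N/2}V(t)$ for all $k\in\mathbb N$.
\item[(c)] $V(t)\cong t^{d/2}e^{Lt}$ for $t\ge1$, where $d$ is the sum of the squares of the sizes of the complex Jordan blocks of $B$ with eigenvalue in $i\R$. In particular $D_\infty=d$ if $b=L=0$.
\end{itemize}
\end{lemma}

\begin{proof}
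We have $V'/V=b+\frac12\tr(C^{-1}C')$, and (a) follows from \eqref{lyap} and the monotonicity of $C$. For a Hermitian matrix $R\ge0$ let $G_R(t)=\int_0^te^{\tau B}Re^{\tau B^\star}d\tau$. Then
\[
G_R(kt)=\sum_{j=0}^{k-1}e^{jtB}G_R(t)e^{jtB^\star}.
\]
With $R=Q$, Minkowski's determinant inequality gives (b). The same identity shows that, up to constants, the sequence $\det G_R(k)$ does not depend on $R$, provided $G_R(1)>0$. To prove (c) we may therefore put $B$ in Jordan form and take for $R$, on each block, the projection onto the cyclic basis vector. A block of size $n$ with eigenvalue $\lambda$ then contributes the factor
\[
\det\Big(\int_0^te^{2\tau\Re\lambda}\frac{\tau^{i+j}}{i!\,j!}\,d\tau\Big)_{0\le i,j<n}.
\]
This is a positive multiple of $t^{n^2}$ if $\Re\lambda=0$, and it has a positive limit if $\Re\lambda<0$. If $\Re\lambda>0$, the substitution $\tau\to t-\tau$ shows that it equals $e^{2nt\Re\lambda}$ times the factor for $-\lambda$. This proves (c) at integer times, which suffices since $V$ is increasing.
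\end{proof}

\section{Indicator functions}\label{S:ind}

For $|E|<\infty$ we put
\[
\vf_E(t)=\|P_t\In-\In\|_1,\qquad d_E(z)=|E\sd(E+z)|.
\]
Splitting the integral into $E$ and its complement, as in \cite[Lemma 3.1]{GT}, we find
\begin{align}\label{phi}
\vf_E(t)&=\iint p(X,Y,t)|\In(X)-\In(Y)|\,dXdY=\EE|E\sd(e^{-tB}E+W_t)|\\
&=(1+e^{-bt})|E|-2\int_EP_t\In.\notag
\end{align}
Since $\int P_t\In=e^{-bt}|E|$, we have $\vf_E(t)\ge|1-e^{-bt}||E|$. The function $d_E$ is even, continuous and subadditive. If $b\ge0$, then $\vf_E$ is continuous and subadditive on $[0,\infty)$, with $\vf_E(0)=0$ and $\vf_E\le2|E|$.

Our first lemma separates the noise from the drift.

\begin{lemma}\label{L:transl}
If $b\ge0$, then for all $t\ge0$ and $z\in\RN$
\[
\EE\,d_E(U_t)\le2\vf_E(t),\qquad d_E(e^{-tB}z)\le2\vf_E(t)+d_E(z).
\]
\end{lemma}

\begin{proof}
If $W_t'$ is an independent copy of $W_t$, then $W_t-W_t'$ has the law of $U_t$, and
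\[
d_E(W_t-W'_t)\le|(E-W_t)\sd e^{-tB}E|+|e^{-tB}E\sd(E-W'_t)|.
\]
Next, with $F=e^{-tB}E+W_t$, we have
\[
d_E(e^{-tB}z)\le2|E\sd F|+d_F(e^{-tB}z)=2|E\sd F|+e^{-bt}d_E(z).
\]
In both cases we conclude by taking expectations.
\end{proof}

The second lemma is in the spirit of the averaging arguments in \cite{BBM1}. We will need its exact constant.

\begin{lemma}\label{L:sub}
If $\vf:[0,\infty)\to[0,\infty)$ is continuous and subadditive, then for $0<s<1$ and $T>0$
\[
\int_0^Tt^{-1-s}\vf(t)\,dt\ge\frac{\vf(T)}{(1-s)T^s}.
\]
\end{lemma}

\begin{proof}
Fix $0<a\le T$ and let $\bar\vf$ be the mean of $\vf$ on $(0,a)$. Averaging $\vf(a)\le\vf(u)+\vf(a-u)$ gives $\vf(a)\le2\bar\vf$. Now cut $[0,T]$ at the points of $u+a\mathbb Z$, with $u$ uniformly distributed in $(0,a)$. The lengths of the first and of the last piece are uniformly distributed in $(0,a)$. The other pieces have length $a$, so that their mean number is $T/a-1$. Hence
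\[
\vf(T)\le2\bar\vf+(T/a-1)\vf(a)\le\frac{2T}a\bar\vf.
\]
This says that $\int_0^a\big(\vf(t)-t\vf(T)/T\big)dt\ge0$ for all $a\le T$. Since $t^{-1-s}=T^{-1-s}+(1+s)\int_t^Ta^{-2-s}da$, Fubini's theorem gives $\int_0^Tt^{-1-s}\vf(t)dt\ge\frac{\vf(T)}T\int_0^Tt^{-s}dt$.
\end{proof}

\section{Nonlocal perimeters}\label{S:per}

In this section we compute \eqref{per}. The inequality $\le$ in \eqref{rep} is contained in \cite[Lemmas 3.3, 3.4 and 4.3]{GT}, and we give a short proof. For the converse we test with a sign function, as in Kato's inequality.

\begin{proposition}\label{P:rep}
For any $B$, any $0<s<1$ and any set with $0<|E|<\infty$,
\begin{equation}\label{rep}
\Ps(E)=c_s\int_0^\infty t^{-1-s}\vf_E(t)\,dt.
\end{equation}
If $b<0$, both sides are infinite.
\end{proposition}

\begin{proof}
Suppose first that $b\ge0$. The functions $u_h=\frac1h\int_0^hP_\tau\In\,d\tau$ belong to the domain of the generator, tend to $\In$ in $L^1$ as $h\to0^+$, and satisfy $\|P_tu_h-u_h\|_1\le\vf_E(t)$. If $f_j\in\So$ tend to $u_h$ in the graph norm, then \eqref{gen} gives $\limsup_j\|\As f_j\|_1\le c_s\int_0^\infty t^{-1-s}\vf_E(t)dt$. A diagonal argument proves $\le$ in \eqref{rep}.

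Conversely, let $f_k\in\So$ tend to $\In$ in $L^1$. We can assume that the $f_k$ are real, converge a.e., and that $\|\As f_k\|_1$ tends to its lower limit. Put
\[
\Psi(r)=|r-\tfrac12|-\tfrac12,\qquad R(r,r')=\Psi(r')-\Psi(r)-\operatorname{sgn}(r-\tfrac12)(r'-r).
\]
By convexity $R\ge0$. At the points of $\{0,1\}^2$ the function $R$ is continuous and equals $|r-r'|$. For $f\in\So$ we have
\[
\int\operatorname{sgn}(f-\tfrac12)(f-P_tf)=\iint p\,R(f(X),f(Y))\,dXdY+(1-e^{-bt})\int\Psi(f).
\]
Integrating against $c_st^{-1-s}dt$ and using \eqref{bs}, we obtain
\[
\|\As f_k\|_1\ge c_s\int_0^\infty t^{-1-s}\iint p\,R(f_k(X),f_k(Y))\,dXdYdt+b^s\int\Psi(f_k).
\]
The last term tends to zero, because $|\Psi(f_k)|\le|f_k-\In|$. Fatou's lemma and \eqref{phi} now give $\ge$ in \eqref{rep}.

Finally, let $b<0$. The right-hand side of \eqref{rep} is infinite since $\vf_E(t)\ge(e^{-bt}-1)|E|$. Take $\chi\in C_0^\infty$ with $0\le\chi\le1=\chi(0)$, and set $\chi_n=\chi(\cdot/n)$. The functions $\sA^\star\chi_n$ are uniformly bounded, hence $|P_t^\star\chi_n-\chi_n|\le ct$ for $t\le1$, with $c$ independent of $n$. For $t\ge1$ we have $0\le P_t^\star\chi_n\le\|\chi_n\|_1/V(1)$. Thus each function
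\[
g_n=c_s\int_0^\infty t^{-1-s}(P_t^\star\chi_n-\chi_n)\,dt
\]
is bounded. As $\|\As f\|_1\ge-\int\chi_n\As f=\int fg_n$ for $f\in\So$, we infer that $\Ps(E)\ge\int_Eg_n$. But $P_t^\star\chi_n\to e^{-bt}$ pointwise, and Fatou's lemma on $E\times(1,\infty)$ gives $\int_Eg_n\to\infty$.
\end{proof}

\begin{remark}
For $b\ge0$ and bounded $E$, a second perimeter $\Ps^\star(E)=\lim_{\tau\to0^+}\|\As P_\tau\In\|_1$ was introduced in \cite{GT}. It was shown there that $\Ps\le\Ps^\star$, and equality was left open. Since $\|P_tP_\tau\In-P_\tau\In\|_1\le\vf_E(t)$, formula \eqref{rep} proves that $\Ps^\star=\Ps$.
\end{remark}

\begin{corollary}\label{C:basic}
Let $b\ge0$, $0<s<1/2$ and $\Ps(E)<\infty$. Then $\Ps(E)\ge b^s|E|$, and for every $T>0$
\begin{equation}\label{basic}
\vf_E(T)\le\frac{T^s}s\Ps(E),\qquad \inf_{t\ge T}\vf_E(t)\le\G(2-s)\,T^s\,\Ps(E).
\end{equation}
If $s\ge1/4$, there also exists $t\in(0,T)$ such that
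\begin{equation}\label{good}
\vf_E(t)\le4(1-2s)\sqrt{t/T}\ T^s\,\Ps(E).
\end{equation}
\end{corollary}

\begin{proof}
The first claim follows from \eqref{rep} and \eqref{bs}. By Lemma \ref{L:sub},
\[
\G(2-s)T^s\Ps(E)\ge s\,\vf_E(T)+(1-s)\inf_{t\ge T}\vf_E(t).
\]
Since $\G(2-s)\le1$, this gives \eqref{basic}. If \eqref{good} failed on all of $(0,T)$, then \eqref{rep} would give $\Ps(E)>8c_s\Ps(E)$. This is impossible, as $c_s\ge1/(4\sqrt\pi)>1/8$.
\end{proof}

\section{Two key estimates from below}\label{S:key}

In this section we assume that $b\ge0$, $T>0$, $0<\ve\le1$ and
\begin{equation}\label{hyp}
bT\le1,\qquad 0<m=|E|\le(N/\ve)^NV(T).
\end{equation}
Since $\omega_N\le(2\pi e/N)^{N/2}$, this implies
\begin{equation}\label{hyp2}
m\le e\,\ve^{-N}(2\pi eN)^{N/2}(\det C(T))^{1/2}.
\end{equation}
We begin with a dimension-free counterpart of \cite[Lemma 3.2]{GT}.

\begin{lemma}\label{L:free}
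If \eqref{hyp} holds with $\ve=1$, then $\vf_E(t)\ge m/17$ for all $t\ge T$.
\end{lemma}

\begin{proof}
Let $H$ be the convolution with the density of $U_t$, and $a=\langle H\In,\In\rangle/m$. By Lemma \ref{L:transl}, $\vf_E(t)\ge\frac12\EE\,d_E(U_t)=m(1-a)$. The Fourier multiplier of $H$ is positive, so that Plancherel's theorem and Jensen's inequality give $a^n\le\langle H^n\In,\In\rangle/m$. The kernel of $H^n$ is at most $(8\pi n)^{-N/2}(\det C(T))^{-1/2}$. With $n=16N$ we obtain from \eqref{hyp2}
\[
a^{16N}\le e\,(e/64)^{N/2}\le(e/8)^N\le e^{-N}.
\]
Therefore $1-a\ge1-e^{-1/16}\ge1/17$.
\end{proof}

The next estimate is responsible for the factor $1-2s$ in \eqref{Phi}. The noise $U_t$ is almost degenerate for small $t$. The idea is to transport $N$ copies of it along the drift, and to amplify their sum.

\begin{proposition}\label{P:key}
If \eqref{hyp} holds, then for every $0<t\le T$
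\[
m\le2N\Big(\sup_{\tau\le T}\vf_E(\tau)+\frac{13}\ve\sqrt{\frac Tt}\ \vf_E(t)\Big).
\]
\end{proposition}

\begin{proof}
Let $n=\lceil T/t\rceil\le2T/t$, and $A_j=e^{-jtB}C(t)e^{-jtB^\star}$ for $0\le j<n$. By \eqref{cocycle}, $\sum_jA_j=C(nt)\ge C(T)$.

Denote by $\mathcal D(M_1,\dots,M_N)$ the coefficient of $x_1\cdots x_N$ in the polynomial $\det(\sum x_iM_i)$. Up to normalisation this is the mixed discriminant: it is multilinear, and $\mathcal D(M,\dots,M)=N!\det M$. If all $M_i\ge0$, the polynomial has nonnegative coefficients by the Cauchy-Binet formula, so that $\mathcal D(M_1,\dots,M_N)\le\det(\sum M_i)$. The $n^N$ numbers $\mathcal D(A_{j_1},\dots,A_{j_N})$ add up to $N!\det C(nt)$. Hence there are indices $j_1,\dots,j_N$ with
\[
\det(A_{j_1}+\dots+A_{j_N})\ge\frac{N!}{n^N}\det C(T)\ge\Big(\frac N{en}\Big)^N\det C(T).
\]
Let $k=\lceil8\sqrt n/\ve\rceil\le\frac{13}\ve\sqrt{T/t}$, take independent copies $U^{(1)},\dots,U^{(N)}$ of $U_t$, and put
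\[
Z=k\sum_{i=1}^Ne^{-j_itB}U^{(i)}.
\]
This Gaussian vector has covariance $4k^2\sum_iA_{j_i}$. By \eqref{hyp2} its density $g$ satisfies
\[
m\|g\|_\infty\le m\Big(\frac{8\pi k^2N}{en}\Big)^{-N/2}(\det C(T))^{-1/2}\le e\Big(\frac e{16}\Big)^N\le\frac12.
\]
It follows that $\EE\,d_E(Z)\ge2m-2m^2\|g\|_\infty\ge m$. On the other hand, subadditivity and Lemma \ref{L:transl} give
\[
\EE\,d_E(Z)\le\sum_{i=1}^N\big(2\vf_E(j_it)+2k\vf_E(t)\big).
\]
Since $j_it<T$, the proof is complete.
\end{proof}

\section{Sets of small perimeter}\label{S:tube}

The upper bounds in Theorem \ref{T:main} and in Theorem \ref{T:sharp} (i), (ii) come from a single construction.

\begin{proposition}\label{P:tube}
Let $b\ge0$, $m>0$ and $0<T<\theta$. Put
\[
S=\int_0^Te^{b\tau}d\tau,\qquad\kappa=\frac{1+e^{bT}}S=b+\frac2S,\qquad\delta=N\Big(\frac{V(\theta)+TV'(\theta)}m\Big)^{1/N}.
\]
There is a subadditive function $\psi:[0,\infty)\to[0,2]$ such that
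\begin{gather}
I_s(m)\le m\,c_s\int_0^\infty t^{-1-s}\psi(t)\,dt,\qquad0<s<1/2,\label{psi1}\\
\psi(t)\le\kappa\int_0^te^{-b\tau}d\tau+\delta\sqrt{2\kappa t},\qquad0\le t\le\theta-T.\label{psi2}
\end{gather}
\end{proposition}

We note that $2/T\le\kappa\le b+2/T$, because $T\le S\le T(1+e^{bT})/2$.

\begin{proof}
Let $M=C(\theta)$ and $G=M^{1/2}\mathbb B(0,1)$, and define
\[
f=\int_0^T\one_{e^{\tau B}G}\,d\tau.
\]
Then $|G|=e^{-b\theta}V(\theta)$ and $\|f\|_1=S|G|$. Our competitors will be dilates of the level sets of $f$.

\medskip
\noindent\emph{Step I: the support.} The function $f$ vanishes outside $\Omega=\bigcup_{0\le\tau\le T}e^{\tau B}G$. Given $X\in\Omega\setminus G$, consider the first $\tau$ for which $Y=e^{-\tau B}X\in G$. Then $Y\in\partial G$ and $\langle BY,\mathbf n(Y)\rangle\ge0$, where $\mathbf n$ is the outer normal. The map $(\tau,Y)\mapsto e^{\tau B}Y$ has Jacobian $e^{b\tau}|\langle BY,\mathbf n\rangle|$, so the area formula gives
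\[
|\Omega\setminus G|\le S\int_{\partial G}\langle BY,\mathbf n\rangle_+=S(\det M)^{1/2}\int_{\mathbb S^{N-1}}\langle M^{-1/2}BM^{1/2}\xi,\xi\rangle_+\,d\xi.
\]
By \eqref{lyap}, the symmetric part of $M^{-1/2}BM^{1/2}$ is at most the nonnegative matrix $\frac12M^{-1/2}QM^{-1/2}$. Using Lemma \ref{L:V} (a) and $S\le Te^{b\theta}$, we obtain
\begin{equation}\label{supp}
|\Omega|\le|G|\big(1+\tfrac S2\tr(M^{-1}Q)\big)\le V(\theta)+TV'(\theta).
\end{equation}

\medskip
\noindent\emph{Step II: almost invariance.} Since $f\circ e^{tB}=\int_{-t}^{T-t}\one_{e^{\tau B}G}\,d\tau$, we have
\begin{equation}\label{drift}
\|f\circ e^{tB}-f\|_1\le|G|\Big(\int_{-t}^0+\int_{T-t}^T\Big)e^{b\tau}d\tau=\kappa\|f\|_1\int_0^te^{-b\tau}d\tau.
\end{equation}
For the unit ball one has $d_{\mathbb B(0,1)}(z)\le|z|\int_{\mathbb S^{N-1}}|\xi_1|d\xi\le\sqrt N\omega_N|z|$. Therefore
\begin{equation}\label{nu}
\|f(\cdot+z)-f\|_1\le\|f\|_1\nu(z),\qquad\nu(z)=\frac{\sqrt N}S\int_0^Te^{b\tau}|M^{-1/2}e^{-\tau B}z|\,d\tau.
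\end{equation}
If $t\le\theta-T$, then $\int_0^T(C(\tau+t)-C(\tau))d\tau\le\int_T^{T+t}C(\tau)d\tau\le tM$. By the Cauchy-Schwarz inequality and \eqref{cocycle}, for such $t$,
\begin{equation}\label{noise}
(\EE\,\nu(W_t))^2\le\frac{2Ne^{bT}}S\int_0^T\tr\big(M^{-1}(C(\tau+t)-C(\tau))\big)d\tau\le2N^2\kappa t.
\end{equation}

\medskip
\noindent\emph{Step III: the level sets.} For $0<\sigma<\|f\|_\infty$ let $F_\sigma=\{f>\sigma\}$, $r_\sigma=(|F_\sigma|/m)^{1/N}$ and $E_\sigma=r_\sigma^{-1}F_\sigma$. Then $|E_\sigma|=m$, and $r_\sigma\le\delta/N$ by \eqref{supp}. We define
\[
\psi(t)=\frac1{\|f\|_1}\int|F_\sigma|\,\frac{\vf_{E_\sigma}(t)}m\,d\sigma.
\]
This is an average of the functions $\vf_{E_\sigma}/m$. Hence it is subadditive, at most $2$, and satisfies \eqref{psi1}. As Euclidean dilations commute with $e^{-tB}$, \eqref{phi} gives
\[
\frac{|F_\sigma|}m\vf_{E_\sigma}(t)=\EE|F_\sigma\sd(e^{-tB}F_\sigma+r_\sigma W_t)|\le|F_\sigma\sd e^{-tB}F_\sigma|+\EE\,d_{F_\sigma}(r_\sigma W_t).
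\]
By subadditivity and continuity, $d_F(rz)\le r\liminf_{j\to\infty}j\,d_F(z/j)$ for all $r>0$. Fatou's lemma, the layer cake formula and \eqref{nu} thus yield $\int d_{F_\sigma}(r_\sigma z)d\sigma\le\frac\delta N\|f\|_1\nu(z)$. We conclude that for every $t>0$
\begin{equation}\label{psi3}
\psi(t)\le\frac{\|f\circ e^{tB}-f\|_1}{\|f\|_1}+\frac\delta N\EE\,\nu(W_t).
\end{equation}
Now \eqref{psi2} follows from \eqref{drift} and \eqref{noise}.
\end{proof}

\section{Proof of Theorems \ref{T:main} and \ref{T:sharp}}\label{S:main}

\begin{proof}[Proof of Theorem \ref{T:main}]
The case $b<0$ is in Proposition \ref{P:rep}, so let $b\ge0$. Suppose that $s\ge1/2$, $|E|>0$ and $\Ps(E)<\infty$. By \eqref{rep}, $\liminf_{t\to0^+}\vf_E(t)/\sqrt t=0$. For each small $T$ the hypothesis \eqref{hyp} holds with some $\ve$, and Proposition \ref{P:key} gives $|E|\le2N\sup_{\tau\le T}\vf_E(\tau)$. Letting $T\to0^+$ we reach a contradiction.

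From now on $0<s<1/2$, $\ve=1-2s$ and $T_0=T_s(m)$.

\medskip
\noindent\emph{The lower bound.} Let $|E|=m$ and $\Ps(E)<\infty$. Put $T_1=\lceil\ve^{-2}\rceil T_0\le2\ve^{-2}T_0$. By Lemma \ref{L:V} (b), $m\le N^NV(T_1)$. If $bT_1\le1$, Lemma \ref{L:free} and \eqref{basic} give $m\le17\,T_1^s\Ps(E)$. If $bT_1>1$ the same inequality follows from $\Ps(E)\ge b^sm$. Hence
\[
mT_0^{-s}\le\frac{25}\ve\Ps(E).
\]
We claim that also $mT_0^{-s}\le112N\,\Ps(E)$. For $s<1/4$ this follows from the last inequality, and for $bT_0>1$ from $\Ps(E)\ge b^sm$. In the remaining case we apply Proposition \ref{P:key} with $T=T_0$ and with $t$ as in \eqref{good}. In view of \eqref{basic} it gives $m\le2N(4+52)T_0^s\Ps(E)$, which is the claim. We conclude that
\[
\Phi_s(m)\le b^sm+mT_0^{-s}\le\min\{26/\ve,\ 113N\}\,\Ps(E).
\]

\medskip
\noindent\emph{The upper bound.} By the mean value theorem there is $\theta\in(T_0/2,T_0)$ with $V'(\theta)\le2V(T_0)/T_0$. We use Proposition \ref{P:tube} with $T=\theta/2$. Then $V(\theta)+TV'(\theta)\le2V(T_0)$, so that $\delta\le\sqrt2\,\ve$. Since $1/\kappa\le T=\theta-T$, we have $\psi(t)\le\kappa t+2\ve\sqrt{\kappa t}$ for $t\le1/\kappa$. Using $\psi\le2$ for larger $t$, we find
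\[
\frac{I_s(m)}m\le c_s\kappa^s\Big(\frac1{1-s}+4+\frac2s\Big)\le5\kappa^s\le5\Big(b+\frac8{T_0}\Big)^s\le15\,\frac{\Phi_s(m)}m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
(i) The lower bound is in Corollary \ref{C:basic}. We apply Proposition \ref{P:tube} with $T$ fixed and $\theta=2T$. Since $\delta\to0$ as $m\to\infty$, \eqref{bs} gives
\[
\limsup_{m\to\infty}I_s(m)/m\le\kappa b^{s-1}+2T^{-s}.
\]
The right-hand side tends to $b^s$ as $T\to\infty$.

\medskip
(ii) Fix an integer $n\ge2$. If $T=(1+\frac1n)L^{-1}\log m$, then $m/V(T)\to0$ by Lemma \ref{L:V} (c). For $|E|=m$ and $t\ge T$, \eqref{phi} and $p\le1/V(t)$ give $\vf_E(t)\ge2m(1-m/V(T))$. By \eqref{basic},
\[
I_s(m)\ge\frac{2+o(1)}{\G(2-s)}\,mT^{-s}.
\]
For the opposite bound we take instead $\theta=(1-\frac1n)L^{-1}\log m$ and $T=\frac n{n+1}\theta$ in Proposition \ref{P:tube}. By Lemma \ref{L:V} (a) and (c), $\delta\to0$. Here $\kappa=2/T$, and $t/n\le\theta-T$ for $t\le T$. Thus
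\[
\psi(t)\le n\psi(t/n)\le2t/T+2\delta\sqrt{nt/T},\qquad t\le T,
\]
and we obtain
\[
I_s(m)\le mT^{-s}c_s\Big(\frac2{1-s}+o(1)+\frac2s\Big)=\frac{2+o(1)}{\G(2-s)}\,mT^{-s}.
\]
Since $n$ is arbitrary, (ii) follows.

\medskip
(iii) The group $\{e^{\tau B}\}_{\tau\in\R}$ is bounded, and the entries of $e^{\tau B}Qe^{\tau B^\star}$ are finite sums of imaginary exponentials. Hence $K(t)$ and $C(t)/t$ are bounded and tend to the same mean value $K_\infty$, which satisfies $e^{\tau B}K_\infty e^{\tau B^\star}=K_\infty$. From $K(n)=\frac1n\sum_{j<n}e^{jB}K(1)e^{jB^\star}$ we see that $K_\infty>0$.

Put $q(t)=\det(C(t)/t)^{1/N}$ and $q=(\det K_\infty)^{1/N}$. Let $\beta$ be the centred ball of measure one, $\xi$ a standard Gaussian vector, and $h(\tau)=\EE\,d_\beta(\sqrt{2\tau}\xi)$. By \eqref{rep},
\[
q^sI_s^\Delta(m)=m^{1-2s/N}c_s\int_0^\infty\tau^{-1-s}h(q\tau)\,d\tau.
\]
Let $|E|=m$ and $t=m^{2/N}\tau$. In \eqref{phi} we apply a linear map of determinant one that makes the law of $W_t$ radial, and then Riesz' inequality. This gives $\vf_E(t)\ge m\,h(q(t)\tau)$. By Fatou's lemma, $\liminf I_s(m)/I_s^\Delta(m)\ge q^s$.

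Conversely, let $A=(K_\infty/q)^{1/2}$. The ellipsoid $E=m^{1/N}A\beta$ has measure $m$ and is invariant under $e^{tB}$, so that
\[
\vf_E(t)/m=\EE\,d_\beta\big(\sqrt{2\tau}\,A^{-1}(C(t)/t)^{1/2}\xi\big).
\]
This is at most $\min\{2,c\sqrt\tau\}$, and it tends to $h(q\tau)$ as $m\to\infty$. We conclude by dominated convergence.
\end{proof}

It is natural to ask whether \eqref{main} holds with an absolute constant on the left as well. The answer is negative.

\begin{proposition}\label{P:dim}
The infimum of $I_s(m)/\Phi_s(m)$ over all dimensions, all operators with $\tr B=0$, all $0<s<1/2$ and all $m>0$ is zero.
\end{proposition}

\begin{proof}
For $N=2n+1$ we identify $\RN$ with the real trigonometric polynomials $u$ on $\R/\mathbb Z$ of degree at most $n$, with the $L^2$ product. Let $Bu=u'$ and $\langle Qu,u\rangle=u(0)^2$. Then $B^\star=-B$, $e^B=I$ and $\langle C(t)u,u\rangle=\int_0^tu^2$. In particular $C(t)>0$ and $C(1)=I$.

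Fix $0<\eta<1/6$. The number $\det C(1-\eta)$ is the Toeplitz determinant of order $N$ with symbol $\one_{[0,1-\eta]}$. Szeg\H o's limit theorem \cite[Chapter 5]{GS} says that, for a symbol $g$ bounded above and away from zero, the $N$-th roots of such determinants tend to $\exp\int_0^1\log g$. Taking $g=\one_{[0,1-\eta]}+a$ and letting $a\to0^+$, we see that
\[
\rho_N=\Big(\frac{2V(1-\eta)}{\eta V(1)}\Big)^{1/N}\longrightarrow0\qquad\text{as }N\to\infty.
\]
Let $\ve=1-2s$ and $m=(N/\ve)^NV(1)$, so that $\Phi_s(m)=m$. In Proposition \ref{P:tube} we take $T=1-3\eta$, and $\theta\in(1-2\eta,1-\eta)$ with $V'(\theta)\le V(1-\eta)/\eta$. Then $\delta\le\ve\rho_N$ and $\kappa\le4$. The function $f$ is at distance $3\eta|G|$ in $L^1$ from $\int_0^1\one_{e^{\tau B}G}\,d\tau$, which is invariant under the flow. Hence the first term in \eqref{psi3} is at most $\min\{4t,12\eta\}$. The second is at most $\ve\rho_N\sqrt{8t}$ for $t\le\eta$, and it tends to zero with $\ve$ for each fixed $t$. Since $\psi\le2$, dominated convergence gives
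\[
\limsup_{s\nearrow1/2}I_s(m)/\Phi_s(m)\le c\,(\sqrt\eta+\rho_N),
\]
with $c$ absolute. It remains to let $N\to\infty$, and then $\eta\to0^+$.
\end{proof}

\section{Proof of Theorems \ref{T:exist} and \ref{T:kolmo}}\label{S:sets}

\subsection{Existence}
Let $b\ge0$ and $0<s<1/2$, and put
\[
\mathcal J(F,G)=c_s\int_F\int_G\int_0^\infty t^{-1-s}\big(p(X,Y,t)+p(Y,X,t)\big)\,dtdYdX.
\]
This is positive if $|F|,|G|>0$. By \eqref{rep}, $\Ps(E)=\mathcal J(E,\RN\setminus E)$. Consequently $\Ps$ is lower semicontinuous under a.e. convergence of indicator functions, and
\begin{equation}\label{submod}
\Ps(F\cup G)+\Ps(F\cap G)+2\mathcal J(F\setminus G,G\setminus F)=\Ps(F)+\Ps(G).
\end{equation}
By \eqref{phi}, $\Ps$ is invariant under translations in $\ker B$. The next lemma shows that these translations suffice to recover compactness.

\begin{lemma}\label{L:compact}
Suppose that $\Ps(E_k)$, $|E_k|$ and $1/|E_k|$ are bounded. There are $Y_k\in\ker B$ such that a subsequence of $\one_{E_k-Y_k}$ converges a.e. to $\one_F$, with $0<|F|<\infty$.
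\end{lemma}

\begin{proof}
By \eqref{basic}, $\vf_{E_k}(t)\le\Lambda t^s$ for some $\Lambda$. For fixed $t$, the function $P_t\one_{E_k}$ is the convolution of $\one_{e^{-tB}E_k}$ with a fixed Gaussian, and so it is bounded in $W^{1,1}$. It follows that any sequence of translates of the $\one_{E_k}$ is relatively compact in $L^1_{loc}$.

Fix $t$ with $\Lambda t^s\le\frac12\inf|E_k|$. Then $P_t\one_{E_k}(X_k)\ge1/2$ at some point $X_k$. The function $p(X_k,\cdot,t)$ is a fixed Gaussian centred at $Y_k=e^{tB}X_k$. Hence there are $R,\alpha>0$ such that $|E_k\cap\mathbb B(Y_k,R)|\ge\alpha$ for all $k$. It suffices to show that $BY_k$ is bounded, since we can then replace $Y_k$ by its projection on $\ker B$ and enlarge $R$.

Choose $t_0$ so small that $e^{-bt_0}\ge1/2$, $\Lambda t_0^s\le\alpha/8$, and $\|e^{-\tau B}-I\|\le1/2$ for $0\le\tau\le t_0$. Fix $0<t_1<\dots<t_n\le t_0$, with $n\alpha/4>\sup|E_k|$. Restricting the expectation in \eqref{phi} to a ball which contains $W_{t_i}$ with probability at least $1/2$, we find vectors $w_{i,k}$, bounded in $k$, with
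\[
|E_k\sd(e^{-t_iB}E_k+w_{i,k})|\le\alpha/4.
\]
Each of the $n$ sets $e^{-t_iB}\mathbb B(Y_k,R)+w_{i,k}$ thus meets $E_k$ in measure at least $\alpha/4$, and two of them must intersect. For the corresponding $i\ne j$, the left-hand side of
\[
|e^{-t_iB}Y_k-e^{-t_jB}Y_k|=\Big|\int_{t_i}^{t_j}e^{-\tau B}BY_k\,d\tau\Big|\ge\frac12|t_i-t_j||BY_k|
\]
is bounded independently of $k$. Hence so is $BY_k$.
\end{proof}

\begin{lemma}\label{L:weak}
If $\ker B\ne\{0\}$, then $I_s(|F|+|G|)\le\Ps(F)+\Ps(G)$ whenever $0<|F|+|G|<\infty$.
\end{lemma}

\begin{proof}
Starting from $F_0=F$ and $G_0=G$, let $F_{j+1}=F_j\cup(G_j+Y_j)$ and $G_{j+1}=F_j\cap(G_j+Y_j)$, where $Y_j\in\ker B$ is so large that $|G_{j+1}|\le2^{-j}$. The sum $|F_j|+|G_j|$ is constant, and $\Ps(F_j)+\Ps(G_j)$ is non-increasing by \eqref{submod}. The increasing union of the $F_j$ has measure $|F|+|G|$, and we conclude by lower semicontinuity.
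\end{proof}

\begin{proof}[Proof of Theorem \ref{T:exist}]
Let $|E_k|=m$ and $\Ps(E_k)\to I_s(m)<\infty$. By Lemma \ref{L:compact} we can assume that $\one_{E_k}\to\one_F$ a.e., with $0<|F|\le m$ and $\Ps(F)\le I_s(m)$. We must exclude $|F|<m$.

Suppose that this happens, and let $F_k=E_k\cap F$, $G_k=E_k\setminus F$. Then $\one_{G_k}\to0$ a.e., while $|G_k|\to m-|F|>0$. Since $\mathcal J(F,\RN\setminus F)<\infty$, dominated convergence gives $\mathcal J(F_k,G_k)\to0$. By \eqref{submod},
\[
\Ps(F_k)+\Ps(G_k)\longrightarrow I_s(m).
\]
By Lemma \ref{L:compact}, along a subsequence, translates $G_k'$ of $G_k$ by vectors in $\ker B$ converge a.e. to a set $G$ with $0<|G|<\infty$. As $\one_{G_k}\to0$, this forces $\ker B\ne\{0\}$. After one more fixed translation in $\ker B$, both $F\setminus G$ and $G\setminus F$ have positive measure. The measures of $F_k\cup G_k'$ and $F_k\cap G_k'$ add up to $m$, so that Lemma \ref{L:weak} and \eqref{submod} give
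\[
I_s(m)+2\mathcal J(F_k\setminus G_k',G_k'\setminus F_k)\le\Ps(F_k)+\Ps(G_k).
\]
By Fatou's lemma $\mathcal J(F\setminus G,G\setminus F)=0$, which is absurd.
\end{proof}

\subsection{Kolmogorov's operator}
Here $e^{tB}(v,x)=(v,x+tv)$, and the components of $W_t=(W_t^1,W_t^2)$ have variances $2t$ and $2t^3/3$. In particular $\EE|W_t^1|=2\sqrt{t/\pi}$. The dilation $(v,x)\mapsto(\lambda v,\lambda^3x)$ multiplies areas by $\lambda^4$ and $s$-perimeters by $\lambda^{4-2s}$. We also note that $c_{1/2}=1/(2\sqrt\pi)$.

\begin{proof}[Proof of Theorem \ref{T:kolmo}]
Let $\ve=1-2s$. For $|F|=1$ we put $E=\ve^{-1}F$ and
\begin{gather*}
\vf(t)=\ve^2\vf_E(t)=\EE|F\sd(e^{-tB}F+\ve W_t)|,\\
\mathcal P_\ve(F)=\ve^2\Ps(E)=c_s\int_0^\infty t^{-1-s}\vf(t)\,dt.
\end{gather*}
Then $\min\mathcal P_\ve=\ve^si(s)$, and $\ve^s\sim\sqrt\ve$. By the triangle inequality,
\begin{equation}\label{split}
\big|\vf(t)-|F\sd e^{-tB}F|\big|\le\EE\,d_F(\ve W_t).
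\end{equation}

The limit problem is posed on non-increasing functions $\mu\ge0$ on $(0,\infty)$. With $h=|\{\mu>0\}|$, let
\begin{align*}
\mathcal E(\mu)&=\frac{4h}\pi+\frac1{\sqrt\pi}\int_0^\infty\!\!\int_0^\infty t^{-3/2}\Big(\mu(\sigma)-\frac{2\sigma}t\Big)_+d\sigma dt\\
&=\frac{4h}\pi+\frac{2\sqrt2}{3\sqrt\pi}\int_0^h\frac{\mu(\sigma)^{3/2}}{\sqrt\sigma}\,d\sigma.
\end{align*}
Suppose that $\int\mu=1$ and $h<\infty$. Chebyshev's inequality for two non-increasing functions, followed by Jensen's, shows that the last integral is at least $2h^{-1/2}\int_0^h\mu^{3/2}\ge2/h$. Therefore
\begin{equation}\label{Emin}
\mathcal E(\mu)\ge\frac{4h}\pi+\frac{4\sqrt2}{3\sqrt\pi\,h}\ge\mathcal E_0:=8\Big(\frac2{9\pi^3}\Big)^{1/4},
\end{equation}
and $\mathcal E(\mu)=\mathcal E_0$ exactly when $\mu=h^{-1}\one_{(0,h)}$ a.e., with $h^2=\sqrt{2\pi}/3$.

\medskip
\noindent\emph{Step I: rectangles.} For this value of $h$, let $F=[-\frac1{2h},\frac1{2h}]\times[0,h]$. Then
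\[
|F\sd e^{-tB}F|=2\int_0^h\Big(\frac1h-\frac{2\sigma}t\Big)_+d\sigma,\qquad d_F(z)\le\min\Big\{2,\ 2h|z_1|+\frac2h|z_2|\Big\}.
\]
Since $\ve\int_0^1t^{-1/2-s}dt=2$, the upper limit of $c_s\int_0^\infty t^{-1-s}\EE\,d_F(\ve W_t)dt$ is at most $4h/\pi$: the contributions of $W_t^2$ and of $t>1$ vanish as $\ve\to0$. By \eqref{split}, $\limsup\mathcal P_\ve(F)\le\mathcal E_0$.

In the remaining steps $\ve\to0$ along a sequence, and $F=F_\ve$ are arbitrary sets of area one with $\mathcal P_\ve(F)\le\Lambda$.

\medskip
\noindent\emph{Step II: the noise is negligible at fixed times.} We claim that $\EE\,d_F(\ve W_t)\to0$ for every $t>0$. Fix $T>0$. By \eqref{basic} and \eqref{good}, $\vf(T)\le4\Lambda T^s$, and $\vf(\tau)\le4\ve\sqrt{\tau/T}\,\Lambda T^s$ for some $\tau\in(0,T)$. Let $k=\lceil\sqrt{T/(\ve\tau)}\rceil$ and $Z=k(U+e^{-TB}U')$, where $U,U'$ are independent copies of $U_\tau$. By Lemma \ref{L:transl},
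\[
\EE\,d_F(\ve Z)\le4k\vf(\tau)+2\vf(T)\le40\Lambda T^s.
\]
The matrix $\tau^{-1}(C(\tau)+e^{-TB}C(\tau)e^{-TB^\star})$ is continuous and positive definite for $\tau\in[0,T]$, its value at $0$ being $Q+e^{-TB}Qe^{-TB^\star}$. So the covariance of $Z$ is at least $c(T)\ve^{-1}I$, which exceeds that of $W_t$ for small $\ve$. By Plancherel's theorem, the mean of $d_F$ under a Gaussian law increases with the covariance. Thus $\limsup\EE\,d_F(\ve W_t)\le40\Lambda\sqrt T$, and the claim follows since $T$ is arbitrary.

\medskip
\noindent\emph{Step III: slicing.} Let $\rho(v)=|\{x\mid(v,x)\in F\}|$ and $\mu_\ve(\sigma)=|\{\rho>\sigma\}|$. Then $\int\mu_\ve=1$ and $\mu_\ve(\sigma)\le1/\sigma$. The drift only translates the slices of $F$. Hence, by the layer cake formula and Riesz' inequality on the line,
\[
\vf(t)\ge\EE\|\rho(\cdot-\ve W_t^1)-\rho\|_{L^1(\R)}\ge2\int_0^\infty\EE\min\{\mu_\ve(\sigma),\ve|W_t^1|\}\,d\sigma.
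\]
For $t\le1$ we have $\EE\min\{r,\ve|W_t^1|\}\ge\ve\sqrt t\,\EE\min\{r/\ve,|W_1^1|\}$. Therefore
\begin{equation}\label{short}
c_s\int_0^\ve t^{-1-s}\vf(t)\,dt\ge\int_0^\infty g_\ve(\mu_\ve(\sigma))\,d\sigma,
\end{equation}
where $g_\ve(r)=4c_s\ve^{\ve/2}\EE\min\{r/\ve,|W_1^1|\}$. The functions $g_\ve$ are concave and non-decreasing, vanish at $0$, and tend to $4/\pi$ at each $r>0$.

For the larger times let $w_R(t)=\min\{R,t^{-3/2}\}\one_{(0,R)}(t)$. By \eqref{split}, Step II and $\vf\le2$,
\[
c_s\int_\ve^\infty t^{-1-s}\vf(t)\,dt\ge c_{1/2}\int_0^\infty w_R(t)|F\sd e^{-tB}F|\,dt-o(1).
\]
Since $w_R$ is non-increasing, Riesz' inequality on each slice allows us to replace $|F\sd e^{-tB}F|$ in this lower bound by
\[
2\int_\R\min\{\rho(v),t|v|\}\,dv=2\int_0^\infty|\{v\mid\rho(v)>\sigma,\ |v|>\sigma/t\}|\,d\sigma.
\]
It follows that
\begin{equation}\label{long}
c_s\int_\ve^\infty t^{-1-s}\vf(t)\,dt\ge\frac1{\sqrt\pi}\int_0^\infty\!\!\int_0^\infty w_R(t)\Big(\mu_\ve(\sigma)-\frac{2\sigma}t\Big)_+d\sigma dt-o(1).
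\end{equation}

\medskip
\noindent\emph{Step IV: conclusion.} By Helly's theorem we can assume that $\mu_\ve\to\mu$ pointwise. Adding \eqref{short} and \eqref{long}, using Fatou's lemma and letting $R\to\infty$, we obtain $\liminf\mathcal P_\ve(F_\ve)\ge\mathcal E(\mu)$.

We check that no mass is lost. If $\sigma>a$, then $\mu_\ve(\sigma)\le1/a$, and concavity gives $g_\ve(\mu_\ve(\sigma))\ge a\,g_\ve(1/a)\mu_\ve(\sigma)$. By \eqref{short}, $\limsup\int_a^\infty\mu_\ve\le\pi\Lambda/(4a)$. Next, let $\ell=\lim_{a\to0^+}\limsup\int_0^a\mu_\ve$. By \eqref{long},
\[
\int_0^\infty w_R(t)(\ell-a^2/t)_+\,dt\le\sqrt\pi\Lambda\qquad\text{for all }a,R>0.
\]
Letting $a\to0^+$ and then $R\to\infty$ we find $\ell=0$, since $\int w_R\to\infty$. Thus $\int\mu=1$, and $\mathcal E(\mu)\ge\mathcal E_0$ by \eqref{Emin}. Applied to minimisers, and combined with Step I, this proves \eqref{kolmo}.

Finally, if the $F_\ve$ are ellipses, then $\mu_\ve(\sigma)=\frac4{\pi h_\ve}(1-\sigma^2/h_\ve^2)_+^{1/2}$ for some $h_\ve>0$. A pointwise limit with integral one has the same form, so that $\mathcal E(\mu)>\mathcal E_0$. Hence ellipses cannot minimise $\mathcal P_\ve$ along a sequence $\ve\to0$. By dilation the same holds for every area.
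\end{proof}

\section{Applications: an optimal geometric embedding}\label{S:app}

The Besov space $B^{2s,1}$ of \cite[Section 7]{GT} consists of the $f\in L^1$ for which
\[
\mathscr N_{2s,1}(f)=\int_0^\infty t^{-1-s}\iint p(X,Y,t)|f(X)-f(Y)|\,dXdYdt<\infty.
\]
Under the hypothesis in \eqref{GT1} it embeds into $L^{D/(D-2s)}$, see \cite[Theorem 1.3]{GT}. Theorem \ref{T:main} identifies the best target space for every operator. We denote by $f^*$ the non-increasing rearrangement of $|f|$ on $(0,\infty)$, and put $w(r)=\Phi_s(r)/r=(\tr B+1/T_s(r))^s$.

\begin{theorem}\label{T:sob}
Let $\tr B\ge0$ and $0<s<1/2$. For every $f\in B^{2s,1}$,
\begin{equation}\label{sob}
\int_0^\infty f^*(r)w(r)\,dr\le360\,N\,c_s\,\mathscr N_{2s,1}(f).
\end{equation}
Conversely, if a rearrangement invariant Banach function norm satisfies $\|f\|\le c_s\mathscr N_{2s,1}(f)$ on $B^{2s,1}$, then $\|f\|\le15\int_0^\infty f^*w$ for every $f\in L^1$.
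\end{theorem}

\begin{proof}
Let $E_\sigma=\{|f|>\sigma\}$. As in \cite[Proposition 7.4]{GT}, the layer cake formula and \eqref{rep} give
\[
\int_0^\infty\Ps(E_\sigma)\,d\sigma=c_s\mathscr N_{2s,1}(|f|)\le c_s\mathscr N_{2s,1}(f).
\]
For $r\le m$, Lemma \ref{L:V} (b) yields $T_s(m)\le\lceil m/r\rceil T_s(r)$, hence $w(r)\le(2m/r)^{1/2}w(m)$. By Theorem \ref{T:main},
\[
\int_0^mw(r)\,dr\le3\Phi_s(m)\le360NI_s(m).
\]
Since $\int_0^\infty f^*w=\int_0^\infty\int_0^{|E_\sigma|}w(r)\,drd\sigma$, we obtain \eqref{sob}.

For the converse, the norm of $\In$ depends only on $|E|$, and $w$ is decreasing. Thus $\|\In\|\le I_s(|E|)\le15\Phi_s(|E|)\le15\int_0^{|E|}w$. We conclude by Minkowski's inequality $\|f\|\le\int_0^\infty\|\one_{E_\sigma}\|\,d\sigma$.
\end{proof}

In particular, if $V(t)\ge\gamma t^{D/2}$, then \eqref{sob} gives the Lorentz space estimate
\[
\int_0^\infty f^*(r)\,r^{-2s/D}dr\le c(N,D,\gamma)\ s\,(1-2s)^{N/D}\,\mathscr N_{2s,1}(f).
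\]
When $V(t)=\gamma t^{D/2}$, \eqref{rate} shows that the factor $s(1-2s)^{N/D}$ has the optimal order at both ends of the interval $0<s<1/2$.

\end{document}
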